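\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the $M_2$-coordinatization theorem\\ for alternative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of L\'opez Sol\'{\i}s and Shestakov describing the alternative algebras that share their unit with a subalgebra $M_2(F)$. It works in every characteristic and dimension, and uses only the alternative laws and the Peirce decomposition. Extension of scalars then gives a corresponding description for non-split quaternion subalgebras.
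\end{abstract}

{\small\sl Keywords: Alternative algebras, coordinatization theorem, Peirce decomposition, quaternion algebra, Pl\"ucker relations}

\section{Introduction}

By Wedderburn's coordinatization theorem, an associative algebra that shares its unit with a subalgebra $M_n(F)$ is isomorphic to $M_n(\B)$, where $\B$ is the centralizer of that subalgebra. For $n\geq 3$ the same holds for \emph{alternative} algebras, that is, for algebras satisfying
\[
x^2y=x(xy),\qquad (yx)x=yx^2
\]
(see \cite{Sc}). Kaplansky \cite{K} found a similar factorization with an octonion algebra in place of $M_n(F)$, and Jacobson \cite{J} reproved it by means of bimodules. The case $n=2$ is different, because $M_2(F)$ lies in the split octonions. Jacobson asked in \cite{J} which alternative algebras share their unit with a quaternion subalgebra.

L\'opez Sol\'{\i}s and Shestakov \cite[Theorem 5.1]{LS} gave the answer for $M_2(F)$. The algebras in question are the sums $M_2(\B)\oplus V^2$, where $\B$ is associative and $V$ is a $\B$-module killed by $[\B,\B]$, with a central-valued alternating form that satisfies the Pl\"ucker identity. The full statement is Theorem~\ref{main} below. Grishkov and Shestakov \cite{GS} recast it in terms of superalgebras, and Chapman \cite{Ch} applied it to alternative Clifford algebras. Both papers rely on the proof in \cite{LS}.

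That proof begins with the structure theorem for alternative bimodules over a quaternion algebra \cite{Sh}. It then constructs a $\mathbb{Z}_2$-grading, shows that the even part is associative, and places the centralizer of the quaternion algebra in the associative center. The last two steps use repeated linearizations of identities of degrees four and five.

We reverse the order and treat the centralizer first. If $z$ is diagonal for the Peirce decomposition, the only associators with $z$ that can be nonzero are given by
\[
(z,x,y)=[z,x]y=[xy,z],
\]
where $x$ and $y$ lie in the same off-diagonal component. From this formula it takes a few lines to put the centralizer in the associative center (Proposition~\ref{nucleus}), and the multiplication table follows. No bimodule theory is needed, and the grading and the associativity of the even part are consequences. Finally, one computation shows both that the Pl\"ucker identity is necessary and that it gives the two alternative laws.

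The theorem, the decomposition $\A=\A_a\oplus\A_c$ and the statement of Proposition~\ref{nucleus} are due to \cite{LS}; our contribution is the shorter route to them. Peirce calculations like those in Lemma~\ref{diag} are classical \cite[Chapter III]{Sc}. The construction of the form in Section 4 follows \cite[Section 4]{LS}, and identities \eqref{move} are cases of \cite[Lemma 11]{Sh}. The computation in Section 5 is modelled on the usual verification of the Cayley--Dickson process, which Petersson \cite{P} extended to modules of rank one. We prove all of these steps here.

Section 2 recalls the Peirce decomposition, the only result we quote. Sections 3 and 4 find the coordinates and the multiplication, and Section 5 completes the proof. Section 6 contains two complements that the proof does not use. The field $F$ is arbitrary, and algebras may be infinite-dimensional.

\section{Definitions and known results}

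We write $(x,y,z)=(xy)z-x(yz)$ and $[x,y]=xy-yx$. The associator of an alternative algebra $\A$ is an alternating function of its arguments; in particular, $(xy)x=x(yx)$. The \emph{associative center} is
\[
N(\A)=\{z\in\A\mid (z,\A,\A)=0\},
\]
and every associator with an argument in $N(\A)$ is zero. The center of an associative algebra $\B$ is denoted by $Z(\B)$. For $2\times2$ matrices over $\B$ we put
\[
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}^{*}
=\begin{pmatrix}\delta&-\beta\\ -\gamma&\alpha\end{pmatrix}.
\]

\begin{pro}[Peirce decomposition, {\cite[Chapter III]{Sc}}]\label{peirce}
Let $\A$ be an alternative algebra whose unit is a sum of orthogonal idempotents $e_{11},e_{22}$, and let $\A_{ij}=\{x\mid e_{ii}x=x=xe_{jj}\}$. Then $\A=\A_{11}\oplus\A_{12}\oplus\A_{21}\oplus\A_{22}$,
\[
\A_{ij}\A_{jk}\subseteq\A_{ik},\qquad \A_{12}\A_{12}\subseteq\A_{21},\qquad \A_{21}\A_{21}\subseteq\A_{12},
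\]
and all other products of two components are zero. If $i\neq j$ and $x,y\in\A_{ij}$, then $x^2=0$ and $xy=-yx$.
\end{pro}

We use these rules without further reference.

\section{The decomposition $\A=\A_a\oplus\A_c$}

In Sections 3 and 4, $\A$ is an alternative algebra that shares its unit with a subalgebra $M_2(F)$. Let $e_{ij}$ be the matrix units, and write $p=e_{12}$, $q=e_{21}$. The words ``by symmetry'' refer to interchanging the indices $1$ and $2$, and hence $p$ and $q$. Put
\begin{gather*}
\B=\{z\in\A\mid [z,M_2(F)]=0\},\qquad \A_a=\textstyle\sum_{i,j}\B e_{ij},\\
V_1=q\A_{21}\subseteq\A_{12},\qquad V_2=p\A_{12}\subseteq\A_{21},\qquad \A_c=V_1\oplus V_2 .
\end{gather*}

\begin{lemma}\label{diag}
Let $z\in\A_{11}+\A_{22}$, and let each of $x,y$ lie in a Peirce component. If $x,y\in\A_{12}$ or $x,y\in\A_{21}$, then
\begin{equation}\label{key}
(z,x,y)=[z,x]y=[xy,z].
\end{equation}
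In all other cases $(z,x,y)=0$.
\end{lemma}

\begin{proof}
By linearity and symmetry we may take $z\in\A_{11}$. Then \eqref{key} is obtained by expanding the associator in two ways:
\begin{align*}
x,y\in\A_{12}:&\quad (z,x,y)=(zx)y=[z,x]y, & (x,y,z)&=(xy)z=[xy,z];\\
x,y\in\A_{21}:&\quad (z,x,y)=-z(xy)=[xy,z], & -(x,z,y)&=-(xz)y=[z,x]y.
\end{align*}
Since $\A_{i2}z=z\A_{2j}=0$, we have $(\A_{i2},z,\A_{2j})=0$. This settles the remaining cases in which neither $x$ nor $y$ is in $\A_{11}$. If $x\in\A_{11}$ and $y$ is in another component, then $(zy)x=0=z(yx)$, so again $(z,x,y)=0$.

Finally, let $x,y\in\A_{11}$ and $d=(z,x,y)\in\A_{11}$. The cases already treated give $((zx)y)p=z(x(yp))=(z(xy))p$, that is, $dp=0$. They also give $d=d(pq)=(dp)q$. Hence $d=0$.
\end{proof}

\begin{lemma}\label{split}
We have $\A_{12}=\A_{11}p+V_1$ and $qV_1=V_1q=pV_2=V_2p=0$. The maps $v\mapsto pv$ and $w\mapsto qw$ are mutually inverse bijections between $V_1$ and $V_2$. Both $p$ and $q$ anticommute with every element of $\A_c$.
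\end{lemma}

\begin{proof}
For $x\in\A_{12}$, the identity $(x,q,p)=(q,p,x)$ reads
\begin{equation}\label{xsplit}
x=(xq)p+q(px),
\end{equation}
which proves the first assertion. Since $V_1=q\A_{21}=\A_{21}q$ and $q^2=0$, the alternative laws give $qV_1=V_1q=0$. Then \eqref{xsplit} shows that $q(pv)=v$ for $v\in V_1$. Also, $q$ anticommutes with $V_2\subseteq\A_{21}$. The rest follows by symmetry.
\end{proof}

\begin{pro}\label{nucleus}
$[\B,\A_c]=0$ and $\B\subseteq N(\A)$.
\end{pro}

\begin{proof}
Let $z\in\B$. As $z$ commutes with $e_{11}$, it lies in $\A_{11}+\A_{22}$. By \eqref{key}, $[py,z]=[z,p]y=0$ for $y\in\A_{12}$. Thus $z$ commutes with $V_2$ and, by symmetry, with $V_1$.

By Lemma~\ref{diag} and symmetry, it remains to show that $(z,x,y)=0$ for $x,y\in\A_{12}$. By Lemma~\ref{split} we may assume that $x\in V_1$ or that $x=dp$ with $d\in\A_{11}$. In the first case $(z,x,y)=[z,x]y=0$. In the second case
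\[
xy=(d,p,y)=-(p,d,y)=p(dy)\in V_2,
\]
so $(z,x,y)=[xy,z]=0$.
\end{proof}

\begin{coro}\label{decomp}
$\B$ is a unital associative subalgebra, and $(z_{ij})\mapsto\sum z_{ij}e_{ij}$ is an isomorphism of $M_2(\B)$ onto $\A_a$. Moreover, $\A_{11}=\B e_{11}$ and $\A=\A_a\oplus\A_c$.
\end{coro}

\begin{proof}
The elements of $\B$ lie in $N(\A)$ and commute with the $e_{ij}$. Hence $\B$ is an associative subalgebra and the map is a homomorphism. It is injective because $\B e_{ij}\subseteq\A_{ij}$ and $z=\sum_k e_{ki}(ze_{ij})e_{jk}$ for $z\in\B$.

Given $d\in\A_{11}$, put $z=d+(qd)p=d+q(dp)\in\A_{11}+\A_{22}$. By Lemma~\ref{diag} and the identity $(xy)x=x(yx)$,
\begin{align*}
pz&=p((qd)p)=(p(qd))p=dp=zp,\\
zq&=(q(dp))q=q((dp)q)=qd=qz.
\end{align*}
So $z\in\B$ and $d=ze_{11}$, which proves $\A_{11}=\B e_{11}$. Lemma~\ref{split} now gives $\A_{12}=\B p+V_1$. This sum is direct, since $V_1q=0$ while $(zp)q=ze_{11}$. By symmetry, $\A_{22}=\B e_{22}$ and $\A_{21}=\B q\oplus V_2$.
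\end{proof}

\section{Multiplication in $\A_c$}

Put $V=V_1$, so that $\A_c=V\oplus pV$. A map $\la\,,\ra:V\times V\to\B$ is called \emph{alternating} if $\la v,v\ra=0$ for all $v$. It is \emph{$\B$-bilinear} if it is biadditive and $\la zu,v\ra=z\la u,v\ra=\la u,zv\ra$ for $z\in\B$.

\begin{pro}\label{form}
$V$ is a left $\B$-module with $[\B,\B]V=0$. There is an alternating $\B$-bilinear map $\la\,,\ra:V\times V\to Z(\B)$ such that, for $u,v\in V$,
\begin{equation}\label{table}
\begin{aligned}
u(pv)&=-\la u,v\ra e_{11}, &\qquad (pu)(pv)&=-\la u,v\ra e_{12},\\
uv&=\la u,v\ra e_{21}, & (pu)v&=\la u,v\ra e_{22}.
\end{aligned}
\end{equation}
\end{pro}

\begin{proof}
Let $z,z'\in\B$. By Proposition~\ref{nucleus}, $z(qy)=q(zy)$ for $y\in\A_{21}$, so $V$ is a $\B$-module, and $z(z'v)=(z'v)z=z'(zv)$ for $v\in V$.

Let $m,n\in\A_c$ and $h\in\{p,q\}$. Since $h$ anticommutes with $m$ and $n$, the identities $(m,n,h)+(m,h,n)=0$ and $(h,m,n)+(m,h,n)=0$ become
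\begin{equation}\label{move}
(mn)h=(hm)n,\qquad h(mn)=-m(hn).
\end{equation}
As $u(pv)\in\A_{11}=\B e_{11}$, the first formula in \eqref{table} defines a unique $\la u,v\ra\in\B$. The other three follow in turn from \eqref{move}:
\[
(pu)(pv)=(u(pv))p,\qquad uv=u(q(pv))=-q(u(pv)),\qquad (pu)v=(uv)p.
\]
Now use $uv=\la u,v\ra e_{21}$. From $v^2=0$ we get $\la v,v\ra=0$. From Proposition~\ref{nucleus} we get $z(uv)=(zu)v=u(zv)=(uv)z$, that is,
\[
z\la u,v\ra=\la zu,v\ra=\la u,zv\ra=\la u,v\ra z.\qedhere
\]
\end{proof}

We identify $\A_a$ with $M_2(\B)$, and $x+py\in\A_c$ with the row $(x,y)\in V^2$. From here on a dot denotes the product of the algebra, while $ma$ denotes the usual product of a row $m$ by a matrix $a$, with $vz=zv$ for $v\in V$, $z\in\B$. For rows $m=(x,y)$ and $n=(u,v)$ put
\begin{equation}\label{brace}
\{m,n\}=\begin{pmatrix}-\la x,v\ra&-\la y,v\ra\\ \la x,u\ra&\la y,u\ra\end{pmatrix}.
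\end{equation}

\begin{pro}\label{product}
For $a,b\in M_2(\B)$ and $m,n\in V^2$,
\begin{equation}\label{prod}
(a+m)\cdot(b+n)=\bigl(ab+\{m,n\}\bigr)+\bigl(na+mb^*\bigr).
\end{equation}
\end{pro}

\begin{proof}
We have $a\cdot b=ab$ by Corollary~\ref{decomp} and $m\cdot n=\{m,n\}$ by \eqref{table}. It remains to show that $a\cdot m=ma$ and $m\cdot a=ma^*$. Coefficients from $\B$ can be taken out of these products by Proposition~\ref{nucleus}, so we may assume that $a$ is a matrix unit. For $m=(x,y)$, Lemma~\ref{split} gives
\begin{align*}
e_{11}\cdot m&=m\cdot e_{22}=(x,0), & e_{12}\cdot m&=-m\cdot e_{12}=(0,x),\\
e_{22}\cdot m&=m\cdot e_{11}=(0,y), & e_{21}\cdot m&=-m\cdot e_{21}=(y,0),
\end{align*}
as required.
\end{proof}

\section{The Main Theorem}

Now take any unital associative algebra $\B\neq0$, any unital left $\B$-module $V$ with $[\B,\B]V=0$, and any alternating $\B$-bilinear map $\la\,,\ra:V\times V\to Z(\B)$. Let $\A(\B,V)$ be the space $M_2(\B)\oplus V^2$ with the product given by \eqref{brace} and \eqref{prod}. It contains $M_2(F)$, and the identity matrix is its unit. Put
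\[
J(u,v,w)=\la u,v\ra w+\la v,w\ra u+\la w,u\ra v\qquad(u,v,w\in V).
\]

\begin{theo}[L\'opez Sol\'{\i}s and Shestakov]\label{main}
The algebra $\A(\B,V)$ is alternative if and only if the Pl\"ucker identity $J=0$ holds. Every alternative algebra that shares its unit with a subalgebra $M_2(F)$ is isomorphic to some $\A(\B,V)$ with $J=0$, by an isomorphism that is the identity on $M_2(F)$.
\end{theo}

\begin{proof}
By Corollary~\ref{decomp} and Propositions~\ref{form} and~\ref{product}, the second assertion follows from the first.

Let $X=a+m$ and $Y=b+n$, with $m=(x,y)$ and $n=(u,v)$. The matrices $\tau=a+a^*$ and $\mu=\{m,m\}=-\la x,y\ra 1$ are scalar, and $\mu$ is central. Since the elements of $\B$ commute in their action on $V$,
\begin{equation}\label{rules1}
(ma)b=m(ab),\qquad m(ab)^*=mb^*a^*,\qquad m\tau b=mb\tau .
\end{equation}
Furthermore,
\begin{equation}\label{rules2}
\{ma,n\}=\{m,n\}a,\qquad \{m,n\}^*=\{n,m\},\qquad \{m,na\}=a^*\{m,n\}.
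\end{equation}
The first two rules are immediate from \eqref{brace}. The third follows from them, because $(ca)^*=a^*c^*$ whenever the entries of $c$ are central.

By \eqref{prod},
\[
X^2=(a^2+\mu)+m\tau,\qquad Y\cdot X=\bigl(ba+\{n,m\}\bigr)+\bigl(mb+na^*\bigr).
\]
Applying \eqref{prod} again, with \eqref{rules1} and \eqref{rules2}, we find
\begin{align*}
X^2\cdot Y&=a^2b+\mu b+\{m,n\}\tau+na^2+m\tau b^*+n\mu,\\
X\cdot(X\cdot Y)&=a^2b+b\mu+(a+a^*)\{m,n\}+na^2+mb^*(a+a^*)+m\{n,m\},\\[4pt]
Y\cdot X^2&=ba^2+b\mu+\tau\{n,m\}+na^*a^*+m\tau b+n\mu,\\
(Y\cdot X)\cdot X&=ba^2+\mu b+\{n,m\}(a+a^*)+na^*a^*+mb(a+a^*)+m\{n,m\}.
\end{align*}
In each pair of lines, all terms but the last agree. Therefore
\begin{equation}\label{assoc}
(Y,X,X)=-(X,X,Y)=m\{n,m\}-n\{m,m\}.
\end{equation}
By \eqref{brace},
\[
m\{n,m\}=\bigl(\la y,u\ra x+\la u,x\ra y,\ \la y,v\ra x+\la v,x\ra y\bigr),
\]
and $-n\{m,m\}=(\la x,y\ra u,\la x,y\ra v)$. So the right side of \eqref{assoc} is the row $\bigl(J(x,y,u),J(x,y,v)\bigr)$, and each of the two alternative laws is equivalent to $J=0$.
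\end{proof}

\section{Complements}

\subsection{An example in characteristic 2}

The form is called skew-symmetric in \cite{LS}. In characteristic $2$ this has to be understood as alternating, which is the wording of \cite{Ch}. Indeed, let $\operatorname{char}F=2$, let $\B=F[\varepsilon]$ with $\varepsilon^2=0$, and let $V=Fv$ with $\varepsilon v=0$ and $\la v,v\ra=\varepsilon$. This form is $\B$-bilinear and skew-symmetric, and $J=0$. But for $m=(v,0)$ the product \eqref{prod} gives $(e_{11},m,m)=\varepsilon e_{21}\neq0$.

\subsection{Non-split quaternion algebras}

The case of a quaternion division algebra is posed as an open question in \cite[Section 7]{LS}. Formula \eqref{assoc} makes no reference to matrix units, and so it leads to a description in that case too.

Let $\HH$ be a quaternion algebra over $F$ with canonical involution $*$, and let $\B\neq0$ be a unital associative algebra. Extend $*$ to $\B\otimes\HH$ by $(z\otimes h)^*=z\otimes h^*$. Let $W$ be a unital right $\B\otimes\HH$-module with $W[\B,\B]=0$. Let $\{\,,\}:W\times W\to Z(\B)\otimes\HH$ be an $F$-bilinear map such that, for $m,n\in W$ and $a\in\B\otimes\HH$,
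\begin{equation}\label{herm}
\begin{gathered}
\{ma,n\}=\{m,n\}a,\qquad \{m,n\}^*=\{n,m\},\\
\{m,m\}\in\B,\qquad m\{n,m\}=n\{m,m\}.
\end{gathered}
\end{equation}

\begin{coro}
The space $(\B\otimes\HH)\oplus W$ with the product \eqref{prod} is an alternative algebra. Every alternative algebra $\A$ that shares its unit with a subalgebra $\HH$ arises in this way.
\end{coro}

\begin{proof}
Here $\tau=a+a^*\in\B$ and $\mu=\{m,m\}\in Z(\B)$, and the rules \eqref{rules1} and \eqref{rules2} still hold. Hence \eqref{assoc} holds, and its right side is zero by \eqref{herm}.

Given $\A$, let $\B$ be the centralizer of $\HH$, and let
\[
W=\{m\in\A\mid h\cdot m=m\cdot h^*\text{ for all }h\in\HH\}.
\]
Both subspaces are defined by linear equations, so their formation commutes with extension of the ground field. Choose a field $K\supseteq F$ with $\HH_K\cong M_2(K)$. By Sections 3 and 4, $\A_K=M_2(\B_K)\oplus V^2$ and $V^2\subseteq W_K$. If a matrix $a$ lies in $W_K$, then $hka=ah^*k^*=kha$ for all $h,k\in\HH_K$. Since $[p,q]$ is invertible, $a=0$. Thus $W_K=V^2$.

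Put $ma=a\cdot m$ and $\{m,n\}=m\cdot n$ for $a\in\B\HH$ and $m,n\in W$. We need to know that $\B$ is an associative subalgebra, that multiplication identifies $\B\otimes\HH$ with $\B\HH$, and that $\A=\B\HH\oplus W$. We also need the stated conditions on $W$ and $\{\,,\}$, and formula \eqref{prod}. All of these hold after extension to $K$, by Sections 3--5, and therefore they hold over $F$.
\end{proof}

\end{document}
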